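# Deterministic Finite-Memory Inference: The Price of Determinism Is Quadratic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how much memory randomization can save in statistical inference. A time-invariant machine with $S$ states observes an infinite i.i.d. sequence over $k$ symbols, whose probabilities are unknown but bounded away from zero, and is judged by its long-run average loss. We show that every randomized machine can be replaced by a deterministic one with $O(S^2)$ states, whose risk is larger by a factor of at most $1+1/S$, simultaneously for all distributions and all loss functions. The exponent $2$ is optimal for every $k\ge5$. In particular, there is a Lipschitz functional of a five-sided die whose minimax quadratic risk is $\tilde\Theta(1/S)$ for randomized machines and $\tilde\Theta(1/\sqrt S)$ for deterministic ones. For a coin, $O(S)$ states suffice for every testing problem and every estimation problem with a convex loss. This contains the theorem of Berg, Ordentlich and Shayevitz on bias estimation. The main tool is an exact transformation that accelerates an entire family of absorbing Markov chains without adding states.

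## 1 Introduction

When samples are plentiful and memory is scarce, a random number generator is part of the memory budget. A machine can extract fair bits from its own input, but it needs states to turn these bits into prescribed transition probabilities. The cost of doing so has been debated since Hellman and Cover (1970) found that optimal finite-memory tests are randomized.

In the two classical problems the cost is a constant factor in the number of states. Hellman (1972) proved this for simple binary hypothesis testing. Berg, Ordentlich and Shayevitz (2021) proved it for estimating the bias of a coin, refuting a conjecture of Leighton and Rivest (1986). Both proofs design a deterministic machine for a problem whose randomized optimum is already known. They leave open whether the conclusion is a general principle and, if it is not, how large the cost can be. We answer both questions.

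The setup is as follows. Let $X_1,X_2,\ldots$ be independent samples from an unknown distribution $p$ in
$$\Delta_{k,a}=\Big\{p\in\mathbb R^k:\ \sum_xp_x=1,\ \ p_x\ge a\text{ for all }x\in[k]\Big\},\qquad k\ge2,\quad 0<a\le 1/k.$$
An *$S$-state machine* consists of an initial state $M_0=s_{\rm init}$ and stochastic matrices $P_1,\ldots,P_k$ on $[S]$. At time $n$ it draws $M_n$ from $P_{X_n}(M_{n-1},\cdot)$. It is *deterministic* if all entries of these matrices are $0$ or $1$. Its *limiting distribution* is
$$\pi_p(s)=\lim_{n\to\infty}\frac1n\sum_{i=1}^n\Pr(M_i=s).$$
An *inference problem* consists of a family $\mathcal P\subseteq\Delta_{k,a}$, an action set $\mathcal Y$, and a loss $\ell:\mathcal P\times\mathcal Y\to[0,\infty)$. A machine with decision function $g:[S]\to\mathcal Y$ has worst-case risk
$$\sup_{p\in\mathcal P}\sum_s\pi_p(s)\,\ell(p,g(s)).$$
We write $R_{\sf rand}(S)$ for the infimum of this risk over all $S$-state machines and decision functions, and $R(S)$ for the infimum over deterministic machines.

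A general comparison must depend on $a$. Indeed, for every $S$, Hellman and Cover (1971) gave testing problems that two randomized states solve almost perfectly and on which $S$ deterministic states are almost useless. Our main result is that no other feature of the problem is needed.

**Theorem 1.** *For every machine with $S\ge2$ states there are a deterministic machine with $T\le C_aS^2$ states and limiting distribution $\tilde\pi_p$, and a map $\phi:[T]\to[S]$, such that*
$$\tilde\pi_p\big(\phi^{-1}(s)\big)\le\Big(1+\frac1S\Big)\pi_p(s)\qquad\text{for all }s\in[S],\ p\in\Delta_{k,a}.\tag{1}$$
*Here $C_a$ depends only on $a$. The same holds with $T\le CS^2\log(S/a)$ for an absolute constant $C$. Consequently, with either bound as the number of states $T$, every inference problem satisfies*
$$R(T)\le(1+1/S)\,R_{\sf rand}(S).$$

The guarantee is multiplicative, so it applies even when the risk is exponentially small. The next theorem shows that the square cannot be avoided.

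**Theorem 2.** *Fix $k$ and $a<1/k$.*

*(i) Let $k\ge4$ and $d=\min\{k-1,4\}$. There is a Lipschitz function $F:[0,1]^d\to[0,1]$ such that estimating $F(p_1,\ldots,p_d)$ over $\Delta_{k,a}$ under quadratic loss has*
$$R_{\sf rand}(S)=O\Big(\frac{\log^2S}{S}\Big),\qquad R(S)=\Omega\Big((S\log^3S)^{-2/d}\Big).$$

*(ii) Let $k\ge7$ and $0<\delta<1/2$. There is $c>0$ such that, for all large $S$, some composite binary testing problem with $0$–$1$ loss has $R_{\sf rand}(S)\le\delta$ and $R(T)\ge1/2$ for all $T\le cS^2/\log S$.*

*(iii) Let $k\ge7$. For some $S$-state machines, (1) requires $T=\Omega(S^2)$.*

For $k\ge5$, part (i) and Theorem 1 determine both risks up to logarithmic factors: $R_{\sf rand}(S)=\tilde\Theta(1/S)$ and $R(S)=\tilde\Theta(1/\sqrt S)$. Randomization therefore changes the polynomial rate of a scalar estimation problem. This cannot happen with a coin.

**Theorem 3.** *Let $k=2$ and $0<\delta\le1$. Suppose that $\mathcal Y$ is convex and $\ell(p,\cdot)$ is convex for every $p$, or that $\mathcal Y$ is finite. Then*
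$$R(T)\le(1+\delta)R_{\sf rand}(S)\qquad\text{for some }T=O\Big(S\log\frac1{a\delta}\Big).$$
*The implied constant is absolute in the first case and depends only on $|\mathcal Y|$ in the second.*

Appendix B derives the theorem of Berg, Ordentlich and Shayevitz (2021), on the whole interval $[0,1]$, from Theorem 3. Measured in bits, our results read as follows.

**Corollary.** *Fix $k$ and $a<1/k$, and allow the risk to grow by a constant factor. Then $B$ bits of randomized memory can always be replaced by $2B+O(1)$ bits of deterministic memory. For every $k\ge5$ the coefficient $2$ is optimal. For the coin problems of Theorem 3, $B+O(1)$ bits suffice.*

We do not determine the optimal coefficient for $k=3$ or $k=4$. For $k=4$ it lies in $[3/2,2]$. The hard problems in Theorem 2 are obtained by counting and are not explicit.

### 1.1 Related work

The objection that randomization hides memory was raised by Chandrasekaran (1970), and the results of Hellman and Cover (1971) and Hellman (1972) followed. Berg, Ordentlich and Shayevitz (2020) showed that deterministic tests between two coins can have a much smaller error exponent than randomized ones. For a fixed pair of coins, this is again a constant factor in the number of states.

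For bias estimation, Samaniego (1973) attained risk $O(1/S)$ with randomization. Leighton and Rivest (1986) proved a matching lower bound through the Markov chain tree theorem, and showed that birth–death machines suffice. Our proof of Theorem 3 starts from their reduction.

More recent work in this model treats uniformity testing and entropy estimation (Berg, Ordentlich and Shayevitz, 2022, 2024b) and testing against an adversary (Managoli and Prabhakaran, 2026). The survey of Berg, Ordentlich and Shayevitz (2024a) asks in which problems randomization helps. To our knowledge, neither a derandomization bound valid for all problems nor a superconstant separation for fixed $k$ and $a$ was known. The Bernoulli factory literature studies the related task of simulating rational functions of an unknown distribution (Mossel and Peres, 2005; Morina et al., 2019).

Several of our tools are borrowed.

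- The upper bounds use the extractor of von Neumann (1951), the trees of Knuth and Yao (1976), and a Bernstein approximation as in Nacu and Peres (2005).
- Lemma 5 combines the alias idea of Walker (1977) with Lupanov's sharing of small subnetworks.
- Lemma 3 is an intertwining in the spirit of Diaconis and Fill (1990). Its new feature is a single link that serves a whole family of chains and bounds the absorption time of each.
- Theorem 2 adapts the contrast between the counting bound of Shannon (1949) and Lupanov's square-root-size nondeterministic branching programs; see Jukna (2012) for Lupanov's methods.
- The digits in Lemma 8 are combined as in the phase estimation of Kitaev (1995).

## 2 Proof of Theorem 1

We prove the bound $C_aS^2$ here and the second bound in Appendix A. The numbered lemmas are proved in Section 5.

There are two difficulties. First, the transition probabilities of a randomized machine may be arbitrarily small and still determine its limiting distribution, so they can be neither generated cheaply nor discarded. We pass to an equivalent chain in which probabilities below $2^{-O(S)}$ are irrelevant. Second, this chain has about $S^2$ transitions, each needed to about $\log S$ significant bits. We implement them with a constant number of states per transition on average.

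A *fair-bit machine* is a deterministic machine that receives, at every step, a sample and an independent fair bit. It suffices to construct such a machine.

**Lemma 1.** *A fair-bit machine with $T$ states can be simulated by a deterministic machine on $[T]\times[5]$, whose first coordinate has the same limiting distribution whenever $0<p_1<1$.*

We next fix notation for absorbing chains. Let $V$ and $O$ be disjoint finite sets, and let $w(u,t)\ge0$ be weights for $u\in V$, $t\in V\cup O$, $t\ne u$. The associated chain jumps from $u$ to $t$ with probability proportional to $w(u,t)$, and stops in $O$. Define the $V\times V$ matrix $L_w$ by
$$L_w(u,u)=\sum_{t\ne u}w(u,t),\qquad L_w(u,t)=-w(u,t)\quad(t\neq u).$$

A *forest* chooses one outgoing edge at each $u\in V$ without creating a cycle. Its weight is the product of its edge weights. Let $Z(w)$ be the total weight of all forests, and let $Z_{s\to o}(w)$ be the weight of those in which $s$ leads to $o$. Let $Z_u(w)$ be the total forest weight when $u$ is moved from $V$ to $O$.

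We call $w$ *absorbing* if $O$ is reachable from every state, which is equivalent to $Z(w)>0$. The matrix-tree theorem (Chaiken, 1982; see also Pitman and Tang, 2018) states that $\det L_w=Z(w)$ and that, for absorbing $w$,
$$h_w(s,o):=\Pr(\text{the chain started at $s$ stops at }o)=\frac{Z_{s\to o}(w)}{Z(w)},\qquad G_w(u):=L_w^{-1}(u,u)=\frac{Z_u(w)}{Z(w)}.\tag{2}$$
We regard a stochastic $V\times(V\cup O)$ matrix $K$ as a weight function by ignoring its diagonal. Then $L_K=I-K_{V,V}$, and $1/G_K(u)$ is the probability that the chain $K$ started at $u$ never returns to $u$.

The first step makes the given machine halt.

**Lemma 2.** *Let $V=[S]$ and $\epsilon>0$. There are a set $O$ of copies $o_s$ of some of the states $s$, and stochastic $V\times(V\cup O)$ matrices $K_1,\ldots,K_k$, such that $K_p=\sum_xp_xK_x$ is absorbing for every $p$ of full support, and*
$$h_{K_p}(s_{\rm init},o_s)\le(1+\epsilon)\pi_p(s)\qquad\text{for all }o_s\in O,\ p\in\Delta_{k,a}.$$

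The halting time of this chain is not bounded in terms of $S$. The following lemma, which is the core of the proof, removes this defect.

**Lemma 3.** *For each $u\in V$ let $\mathcal K_u$ be a nonempty compact convex set of distributions on $V\cup O$. Let $\mathcal K$ be the set of matrices whose row $u$ lies in $\mathcal K_u$ for every $u$. Suppose that all $K,K'\in\mathcal K$ are absorbing and satisfy $K\le\rho K'$ entrywise.*

*Then there are a set $U\subseteq V$, numbers $\lambda_u>0$, and nonnegative functions $(A_t)_{t\in U\cup O}$ on $V\cup O$ with $\sum_tA_t\equiv1$, such that for every $K\in\mathcal K$ the weights*
$$w_K(u,t)=\frac1{\lambda_u}\sum_vK(u,v)\big(A_t(v)-A_t(u)\big),\qquad u\in U,\quad t\in(U\cup O)\setminus\{u\},\tag{3}$$
*have the following properties.*

*(i) They are nonnegative and absorbing, and every row sum is at most $1$.*

*(ii) $h_K(s,o)=\sum_{r\in U}A_r(s)\,h_{w_K}(r,o)$ for all $s\in V$ and $o\in O$.*

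*(iii) $G_{w_K}(u)\le\rho^{2|V|}$ for all $u\in U$.*

Property (iii) is what permits us to discard small weights.

**Lemma 4.** *Let $w$ be absorbing, with at most $n$ nonabsorbing states, at most $n$ possible destinations from each, and $G_w\le\Gamma$. Let $\hat w\ge0$ satisfy*
$$(1-2\epsilon)w-\eta\le\hat w\le w\tag{4}$$
*entrywise, where $\xi:=2n\epsilon+n^2\eta\Gamma<1$. Then $\hat w$ is absorbing and $h_{\hat w}\le h_w/(1-\xi)$.*

We now apply these lemmas. Set $\epsilon=1/(20S^2)$, and let $b$ be the power of two in $(a/4,a/2]$. Take the matrices of Lemma 2, and apply Lemma 3 with
$$\mathcal K_u=\{K_q(u,\cdot):q\in\Delta_{k,b}\},\qquad\rho=1/b.$$
Add a start state $*$ with no incoming edges and with weights $w_K(*,r)=A_r(s_{\rm init})$. It has $G_{w_K}(*)=1$, and the other values of $G_{w_K}$ are unchanged. Put
$$w_p=w_{K_p},\qquad\Gamma=\rho^{2S},\qquad\eta=\frac{\epsilon}{2S\Gamma}.$$
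Lemma 4 applies with $n=2S$ and $\xi=6S\epsilon$. Hence, for $p\in\Delta_{k,a}$, any $\hat w_p\geq0$ that satisfies (4) with $w=w_p$ obeys
$$h_{\hat w_p}(*,o_s)\le\frac{1+\epsilon}{1-6S\epsilon}\,\pi_p(s)\le\Big(1+\frac1S\Big)\pi_p(s).\tag{5}$$

It remains to realize such weights by a fair-bit machine. We use two gadgets.

- A *tree* selects among $n$ alternatives with probabilities $2^{-j_1},\ldots,2^{-j_n}$, whose sum is at most $1$, and otherwise fails. If all $j_i\le J$, it needs $O(n+J)$ states. Indeed, the binary expansion of the missing probability supplies at most $J+1$ further leaves, and Kraft's equality gives a full binary tree.
- A *$Q$-switch*, for $Q$ a power of two, has positions $0,\ldots,Q$. The endpoints $Q$ and $0$ are identified with two given destinations. From $z$ it moves to $z\pm\min\{z,Q-z\}$ according to a fair bit. The position is a martingale and reaches an endpoint within $\log_2Q$ steps. Thus, when entered at $z$, the switch reaches the first destination with probability $z/Q$. It uses $Q-1$ states.

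**Lemma 5.** *Let $\epsilon=1/(20S^2)$ and $0<\eta<1$. Consider $N$ nonnegative vectors $W$, each of sum at most $1$, on a common set of at most $2S$ destinations. Give each vector its own fallback destination. With $O(S^2+NS+N\log(1/\eta))$ states in total, using only fair bits, one can provide for each $W$ an entry state that leads to destination $t$ with probability $\hat W(t)/2$ and otherwise to the fallback, where*
$$(1-\epsilon)W-\eta\le\hat W\le W.$$

The weights $w_p$ are linear in $p$, but their coefficients may be negative. This is why we worked on the larger simplex $\Delta_{k,b}$. Its vertices are $v^x=b\mathbf 1+(1-kb)e_x$. The matrices $W_x=w_{v^x}$ are nonnegative with row sums at most $1$, and
$$w_p=\sum_x\frac{p_x-b}{1-kb}\,W_x.\tag{6}$$

Let $m$ be the least power of two with $m\ge b^{-2}\ln(1/\epsilon)$. At each $u\in U\cup\{*\}$ our machine runs the following round. Any failure restarts the round at $u$.

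1. Use a tree to choose each $x\in[k]$ with probability $2^{-\lceil\log_2k\rceil}$.
2. Count the number $N_x$ of occurrences of $x$ in $m$ samples. Use an $m$-switch to continue with probability $(N_x/m-b)_+$.
3. Move to $t$ with probability $\hat W_x(u,t)/2$, using Lemma 5.

Since $p_x-b\ge b$, Hoeffding's inequality shows that the probability of passing step 2 is
$$\alpha_x=p_x-b+\mathbb E(b-N_x/m)_+\in\big[p_x-b,\ (1+\epsilon)(p_x-b)\big].$$
The jump probabilities are therefore proportional to
$$\hat w_p=\frac{1}{(1+\epsilon)(1-kb)}\sum_x\alpha_x\hat W_x,$$
and by (6) these weights satisfy (4).

Make the states of $O$ absorbing, and set $\phi(o_s)=s$. The machine is absorbed almost surely, so the other values of $\phi$ are irrelevant, and (5) gives (1).

Steps 1 and 2 use $O(kSm^2)$ states in total. Step 3 involves $N\le2kS$ vectors, and $\log(1/\eta)=O(S\log(1/a))$, so it uses $O(kS^2\log(1/a))$ states. As $k\le1/a$ and $m=O(a^{-2}\log S)$, Lemma 1 gives $T\le C_aS^2$. The risk bound follows by using the decision function $g\circ\phi$. ∎

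## 3 Proof of Theorem 2

A deterministic machine is described by $O(S\log S)$ bits, whereas a randomized one has about $S^2$ transition probabilities. We show that a constant fraction of these can store unrelated facts about the problem, and that the machine can retrieve the fact relevant to the unknown $p$.

We begin with the count. There are at most
$$T^{kT+1}2^T\tag{7}$$
deterministic $T$-state machines with binary decisions. Suppose that $N$ distributions are labeled by $0$ and $1$. A machine whose error is below $1/2$ on each of them determines the labeling. Hence there is $c_k>0$ for which the following holds for all large $N$.

> **(C)** Any $N$ distributions have a labeling on which every deterministic machine with at most $c_kN/\log N$ states has worst-case error at least $1/2$.

We describe the randomized machines through networks. A *network* is a finite acyclic directed multigraph whose edges are labeled by linear forms in $p$ with nonnegative coefficients. Nonnegative constants are allowed, since $\sum_xp_x=1$. The weight of a path is the product of its labels, and the *size* of a network is its number of vertices.

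A network *samples* a random variable $Y$ if it has a source and one sink for each value $y$, such that for every $p$ the paths from the source to that sink have total weight $\Pr_p(Y=y)$.

**Lemma 6.** *If a network of size $D$ samples $Y$, then some $D$-state randomized machine is absorbed in a state labeled $y$ with probability $\Pr_p(Y=y)$.*

Networks can be run one after another by attaching a copy of the second to every sink of the first. They can also be run backward, which avoids most of this copying.

**Lemma 7.** *Let networks of sizes $D$ and $D'$ sample $Y$ and $Y'$. Let $f$ be a possibly randomized function with $r$ values. Then a network of size $D+rD'$ samples $f(Y,Y')$, where $Y$ and $Y'$ are independent.*

To use Lemma 7 well, we need networks whose size is comparable to their number of outputs. Let $\psi(p)\in[0,1]$. A *$(j,\delta)$-residue network* for $\psi$ samples $z\bmod8$, where $z$ is a random integer such that, for every $p$,
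$$\Pr_p\big(|z-2^j\psi(p)|>1\big)\le\delta.$$

**Lemma 8.** *Suppose that each of $\psi_1,\ldots,\psi_r$ has a $(j,\delta_j)$-residue network of size at most $D_j$, for $j=0,\ldots,n$. Then a network of size*
$$O_r\Big(\sum_{j=0}^n2^{r(n-j)}D_j\Big)$$
*samples a point of $[0,1]^r$ that is within $2^{-n}$ of $(\psi_1(p),\ldots,\psi_r(p))$ in every coordinate, with probability at least $1-r\sum_j\delta_j$.*

We first apply this to coordinates of $p$. Let $m=\lceil2\cdot4^j\ln(2/\delta)\rceil$ and $I\sim{\rm Binomial}(m,p_x)$, and let $z(I)$ be the integer nearest to $2^jI/m$. By Hoeffding's inequality, $|z(I)-2^jp_x|\le1$ with probability at least $1-\delta$.

To sample $z(I)\bmod8$, take one path of length $m$ with labels $p_x$, starting at the source. Take eight more paths of length $m$ with labels $1-p_x$, each ending at the sink of one residue. Join position $i$ of the first path to position $i$ of path $z(i)\bmod8$ by an edge labeled $\binom mi$. This is a $(j,\delta)$-residue network for $p_x$, of size $9(m+1)$.

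Use Lemma 8 with $\delta_j=\delta2^{-j-1}/r$. We can then locate $r$ coordinates of $p$ within $2^{-n}$, with failure probability at most $\delta$, by a network of size
$$O\big(4^n(n+1)(n+\log(2/\delta))\big)\quad\text{if }r=2,\qquad\qquad O\big(8^n\log(2/\delta)\big)\quad\text{if }r=3.\tag{8}$$

For $d<k$, we identify $y\in[a,1/k]^d$ with the distribution whose first $d$ coordinates are $y$ and whose other coordinates are equal. This distribution belongs to $\Delta_{k,a}$.

**Part (ii).** Take a grid of spacing $3\cdot2^{-n}$ in $[a,1/k]^6$. It has $N=\Theta(64^n)$ points. Label them as in (C).

Locate $(p_1,p_2,p_3)$ and $(p_4,p_5,p_6)$ by two networks, each with failure probability $\delta/2$. Combine them by Lemma 7, with $f$ returning the label of the nearest grid point. By (8) and Lemma 6, this gives a randomized test with error at most $\delta$ and $O(8^n)$ states. Choose the largest $n$ for which the test fits in $S$ states. Then $N=\Theta(S^2)$, and (C) gives the claim.

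**Part (iii).** Use the same construction with $\delta=1/4$, and let $Q=\lfloor\sqrt S\rfloor$. Replace the labeling by a table with values in $\{1/Q,2/Q,\ldots,1\}$. The machine outputs $1$ with probability equal to the value at the nearest grid point.

Suppose that two tables are at sup-distance $\Delta\ge1/Q$. At a grid point attaining this distance, their probabilities of output $1$ differ by at least
$$\tfrac34\Delta-\tfrac14\Delta\ge\frac1{2Q}.$$
For large $S$ this exceeds $2/S$, whereas (1) changes the probability of any event by at most $1/S$. The $Q^N$ tables therefore require distinct deterministic machines with binary decisions. By (7), $T\log T=\Omega(S^2\log S)$, so $T=\Omega(S^2)$.

**Part (i), upper bound.** We prove the bound for every $F:[0,1]^4\to[0,1]$ that is $1$-Lipschitz in the sup norm. This includes $d=3$, by ignoring one coordinate.

Fix $n\ge1$ and $0\le j\le n$. Locate $(p_1,p_2)$ and $(p_3,p_4)$ within $2^{-j-1}$, each with failure probability $8^{-n}/2$. Let $y$ be the resulting point, and let $z$ be the integer nearest to $2^jF(y)$. When both locations succeed, $|z-2^jF(p_1,\ldots,p_4)|\le1$. By (8) and Lemma 7, $F$ thus has a $(j,8^{-n})$-residue network of size $O(4^jn^2)$.

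Lemma 8 with $r=1$ and Lemma 6 give an estimator with
$$O\Big(\sum_{j=0}^n2^{n-j}4^jn^2\Big)=O(4^nn^2)$$
states. Its risk is at most $4^{-n}+(n+1)8^{-n}\le2\cdot4^{-n}$. Hence $R_{\sf rand}(S)=O(\log^2S/S)$.

**Part (i), lower bound.** Choose disjoint slabs in $[a,1/k]^d$, the $n$th of thickness $(1/k-a)/(2n^2)$. For all large $n$, the $n$th slab contains $N_n=\Theta(2^{dn}/n^2)$ disjoint open cubes of radius $2^{-n}$. Label their centers as in (C).

On a cube whose center $y_0$ has label $1$, set $F(y)=2^{-n}-\|y-y_0\|_\infty$. Set $F=0$ elsewhere. This function is a supremum of $1$-Lipschitz tents, so it is $1$-Lipschitz.

Suppose that a deterministic estimator has risk below $4^{-n}/8$. Comparing its output with $2^{-n-1}$ recovers the label of every center in the $n$th slab with error below $1/2$, by Markov's inequality. By (C), it has $\Omega(2^{dn}/n^3)$ states. Taking the least $n$ for which this bound exceeds $S$ gives $R(S)=\Omega((S\log^3S)^{-2/d})$. ∎

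## 4 Proof of Theorem 3

For a coin we can replace the given machine by a birth–death chain, which has only $O(S)$ transitions. We smooth its stationary weights so that every transition probability has a short binary expansion.

Fix a machine and a decision function $g$, and apply Lemma 2 with $\epsilon=\delta/20$. Put $\omega=p_1/p_2\in[a,1/a]$. Every forest has $S$ edges, and each edge weight is a nonnegative combination of $p_1$ and $p_2$. By (2), there are constants $\alpha_{j,s}\ge0$ such that
$$h_{K_p}(s_{\rm init},o_s)=\frac{\sum_{j=0}^S\alpha_{j,s}\omega^j}{\sum_{j=0}^S\alpha_j\omega^j},\qquad\alpha_j=\sum_s\alpha_{j,s}.$$
This is the law obtained by drawing $j$ with probability $\mu_p(j)\propto\alpha_j\omega^j$, and then drawing $s$ from $\Lambda_j(s)=\alpha_{j,s}/\alpha_j$. The second step does not depend on $p$.

For $i=0,\ldots,S$ define
$$\gamma_i=\max_j\alpha_j(\epsilon a)^{|i-j|}>0,$$
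and let $j(i)$ be a maximizer. Then
$$\gamma_i\ge\alpha_i,\qquad\epsilon a\le\frac{\gamma_{i+1}}{\gamma_i}\le\frac1{\epsilon a},\qquad\gamma_i\omega^i\le\alpha_{j(i)}\omega^{j(i)}\epsilon^{|i-j(i)|}.\tag{9}$$
Round $\gamma_i$ up to $\hat\gamma_i\le(1+\epsilon)\gamma_i$ with $O(\log(1/\epsilon))$ significant bits. Let $E_i$ be the least power of two that is at least $\max\{\hat\gamma_i,\hat\gamma_{i+1}\}$.

Our chain on $\{0,\ldots,S\}$ moves as follows:

- On symbol $1$, it goes from $i$ to $i+1$ with probability $\hat\gamma_{i+1}/E_i$.
- On symbol $2$, it goes from $i+1$ to $i$ with probability $\hat\gamma_i/E_i$.
- Otherwise it stays where it is.

The chain is irreducible, and by detailed balance its stationary law is proportional to $\hat\gamma_i\omega^i$. By (9), the stationary probability that $j(i)=j$ is at most
$$(1+\epsilon)\,\mu_p(j)\sum_{r\in\mathbb Z}\epsilon^{|r|}=\frac{(1+\epsilon)^2}{1-\epsilon}\,\mu_p(j).\tag{10}$$

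Also by (9), all the prescribed probabilities are multiples of $2^{-t}$, for some $t=O(\log(1/(a\epsilon)))$. A transition is implemented by reading one sample and comparing $t$ fair bits with the binary expansion of the required probability. It suffices to store $i$, the sample, the current bit position, and the outcome of the comparison so far. We always read all $t$ bits, so every transition takes the same time and the limiting law of $i$ is unchanged. This uses $O(St)$ states, and Lemma 1 makes the machine deterministic.

If the loss is convex, the machine outputs $\sum_s\Lambda_{j(i)}(s)g(s)$ while at $i$. By Jensen's inequality, (10) and Lemma 2, its risk at every $p$ is at most $(1+\epsilon)^3/(1-\epsilon)\le1+\delta$ times the original risk.

If $\mathcal Y$ is finite, consider the law of $g(s)$ under $\Lambda_{j(i)}$. Enlarge $t$ so that $2^{-t}\le\epsilon/|\mathcal Y|^2$. Round this law down to multiples of $2^{-t}$, and give the remainder to its largest entry. No entry grows by more than a factor of $1+\epsilon$. During each transition the machine uses $t$ further bits to draw an action from the rounded law, and it displays that action during the next transition. The number of states grows by a factor depending only on $|\mathcal Y|$. The risk ratio is at most $(1+\epsilon)^4/(1-\epsilon)\le1+\delta$. ∎

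## 5 Proofs of Technical Claims

**Proof of Lemma 1.** Read pairs of samples until exactly one member of a pair equals $1$. Its position is a fair bit. Supply this bit and the next sample to the fair-bit machine. Five control states suffice: one between pairs, two for the first member of a pair, and two for the extracted bit.

The durations of the simulated steps are i.i.d., have finite mean, and are independent of the supplied bits and samples. By the law of large numbers, the long-run fractions of time are unchanged. ∎

**Proof of Lemma 2.** The recurrent states of $\sum_xp_xP_x$ are the same for all $p$ of full support. Let $O$ contain one copy of each. At a recurrent state $s$, stop at $o_s$ with probability $\beta\in(0,1)$ and otherwise move as before. Leave the other states unchanged. The resulting chain is absorbing.

The probability of entering each recurrent class is unchanged, and within a class the chain is stopped after a geometric time. Hence $h_{K_p}(s_{\rm init},o_s)\to\pi_p(s)$ as $\beta\to0$.

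To see that the convergence is uniform, group the forests in (2) by their number $j$ of stopping edges:
$$h_{K_p}(s_{\rm init},o_s)=\frac{\sum_j(\beta/(1-\beta))^jN_{j,s}(p)}{\sum_j(\beta/(1-\beta))^jN_j(p)},\qquad N_j=\sum_sN_{j,s}.$$
The $N_{j,s}$ are polynomials with nonnegative coefficients. Each is either identically zero or bounded away from zero on $\Delta_{k,a}$. The lowest $j$ with $N_j\not\equiv0$ therefore dominates uniformly.

If $s$ is reachable from $s_{\rm init}$, the limit is positive and continuous on the compact set $\Delta_{k,a}$. If $s$ is not reachable, the absorption probability is zero. A small enough $\beta$ thus gives the claim. ∎

**Proof of Lemma 3.** We use the following standard facts. A square matrix with nonpositive off-diagonal entries has the form $tI-B$ with $B\ge0$. By the Perron–Frobenius theorem, the least real part $\tau$ of its eigenvalues is itself an eigenvalue. Call the matrix an *M-matrix* if $\tau>0$. Its inverse is then $\sum_{i\ge0}t^{-i-1}B^i\ge0$. Every principal submatrix is again an M-matrix, whose inverse is entrywise at most the corresponding part of the full inverse.

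*Step 1: least hitting probabilities.* For $r\in V$, choose $K^r\in\mathcal K$ to minimize the sum, over all starting states, of the probability of ever visiting $r$. The minimum exists by compactness. Let $H_r(u)$ be this probability under $K^r$ when starting from $u$. Thus $H_r(r)=1$ and $H_r=0$ on $O$. We claim that
$$(KH_r)(u)\ge H_r(u)\qquad\text{for all }K\in\mathcal K,\ u\in V\setminus\{r\},\tag{11}$$
with equality for $K=K^r$.

The equality is the usual first-step equation. If some row violated the inequality, substitute it into $K^r$ to obtain $K'\in\mathcal K$. Then $K'H_r\le H_r$ on $V\setminus\{r\}$, with strict inequality at one state. Iterating with $r$ and $O$ absorbing shows that the hitting probabilities under $K'$ have a smaller sum. This contradicts the choice of $K^r$.

*Step 2: a partition of unity.* Let $H$ be the $V\times V$ matrix with columns $H_r$. We claim that $L_KH$ is an M-matrix for every $K\in\mathcal K$.

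Number the states, and let $H^{(j)}$ have columns $H_1,\ldots,H_j,e_{j+1},\ldots,e_{|V|}$. By (11), every $L_KH^{(j)}$ has nonpositive off-diagonal entries. For $j=0$ it is an M-matrix, because $K$ is absorbing.

Assume that $L_KH^{(j-1)}$ is an M-matrix for all $K$, and first take $K=K^j$. Passing to $L_{K^j}H^{(j)}$ replaces column $j$ by $e_j/G_{K^j}(j)$. The eigenvalues of the new matrix are $1/G_{K^j}(j)>0$ and those of a principal submatrix of the old one. So the new matrix is an M-matrix, and in particular $H^{(j)}$ is invertible.

It follows that $L_KH^{(j)}$ is invertible for every $K\in\mathcal K$. Its value of $\tau$ is thus a continuous function on the connected set $\mathcal K$ that never vanishes and is positive at $K^j$. It is therefore positive everywhere, which completes the induction.

Since $L_K\mathbf 1\ge0$, we obtain
$$c:=H^{-1}\mathbf 1=(L_KH)^{-1}L_K\mathbf 1\ge0.$$
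The vector $c$ does not depend on $K$. Let $U=\{r:c_r>0\}$. Put $A_r=c_rH_r$ for $r\in U$, and let $A_o$ be the indicator of $o$ for $o\in O$. These functions sum to $1$ on $V\cup O$. Finally, put
$$\lambda_u=c_u\max_{K\in\mathcal K}\big(1-(KH_u)(u)\big)>0.$$

*Step 3: property (i).* The weights (3) are nonnegative by (11) when $t\in U$, and trivially when $t\in O$. Because $\sum_tA_t\equiv1$, row $u$ sums to $c_u(1-(KH_u)(u))/\lambda_u\le1$. Thus
$$L_{w_K}=\operatorname{diag}(\lambda_u^{-1})\,(L_KH)_{U,U}\,\operatorname{diag}(c_u).\tag{12}$$
This matrix is invertible, so $w_K$ is absorbing.

*Step 4: property (ii).* Fix $K$ and $o$. Let $y(t)=h_{w_K}(t,o)$ on $U$, let $y$ be the indicator of $o$ on $O$, and put $f=\sum_ty(t)A_t$. Then $f$ is the indicator of $o$ on $O$. For $u\in U$,
$$(Kf-f)(u)=\lambda_u\sum_{t\ne u}w_K(u,t)\big(y(t)-y(u)\big)=0.$$
For $u\in V\setminus U$, the numbers $(KA_t-A_t)(u)$ are all nonnegative and sum to zero. They all vanish, so again $(Kf-f)(u)=0$. The solution of this boundary value problem is unique, and hence $f(s)=h_K(s,o)$.

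*Step 5: property (iii).* We have $L_K^{-1}=H(L_KH)^{-1}$, where both factors are nonnegative and $H(u,u)=1$. Therefore
$$\big((L_KH)_{U,U}\big)^{-1}(u,u)\le(L_KH)^{-1}(u,u)\le G_K(u).$$

Let $K'\in\mathcal K$ agree with $K^u$ outside row $u$, and let its row $u$ attain the maximum in the definition of $\lambda_u$. The probabilities of hitting $u$ do not depend on row $u$, so under $K'$ they are still given by $H_u$. Thus $\lambda_u/c_u$ is the probability of never returning to $u$ under $K'$, which is $1/G_{K'}(u)$. By (12) and (2),
$$G_{w_K}(u)\le\frac{G_K(u)}{G_{K'}(u)}=\frac{Z_u(K)}{Z_u(K')}\cdot\frac{Z(K')}{Z(K)}\le\rho^{2|V|},$$
since every forest has at most $|V|$ edges. ∎

**Proof of Lemma 4.** For nonnegative numbers $x_u$, telescoping gives
$$\prod_u(x_u-\eta)_+\ge\prod_ux_u-\eta\sum_u\prod_{v\ne u}x_v.$$
Apply this to the edges of each forest, with $x=(1-2\epsilon)w$. Deleting the edge at $u$ gives a forest counted by $Z_u$, and each such forest arises at most $n$ times. Hence
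$$Z(\hat w)\ge(1-2n\epsilon)Z(w)-n\eta\sum_uZ_u(w)\ge(1-\xi)Z(w).$$
Since $Z_{s\to o}(\hat w)\le Z_{s\to o}(w)$, the claim follows from (2). ∎

**Proof of Lemma 5.** Let $Q\geq2$ be the least power of two with $Q\ge\sqrt S$. Then $Q^{-9}\le\epsilon$. Partition the destinations into $\lceil2S/Q\rceil$ blocks of size at most $Q$, using the same partition for all vectors.

Fix $W$ and a block. Discard the destinations with $W(t)<\eta$, and list the others as $t_1,\ldots,t_r$ in nondecreasing order of $W$. Let $t_{r+1}$ be the fallback. We create leaves for $t_1,\ldots,t_r$ in turn. The leaves for $t_i$ will send an overflow of mass $e_i\le W(t_i)$ to $t_{i+1}$, and we set $e_0=0$.

The mass still owed to $t_i$ is $W(t_i)-e_{i-1}\in[0,W(t_i)]$. Let $\mu$ be the power of two in $(W(t_i)/4,W(t_i)/2]$, and write
$$W(t_i)-e_{i-1}=\mu\Big(z+\sum_{h=0}^8z_hQ^{-h-1}+\zeta\Big),$$
where $z\in\{0,1,2,3\}$, $z_h\in\{0,\ldots,Q-1\}$ and $0\le\zeta<Q^{-9}$. Create $z$ leaves of mass $\mu$ leading directly to $t_i$. For each $h$, create a leaf of mass $\mu Q^{-h}$ that enters, at position $z_h$, a $Q$-switch with destinations $(t_i,t_{i+1})$.

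The overflow is at most $\mu\sum_hQ^{-h}\le2\mu\le W(t_i)$, as required. The total mass reaching $t_i$ is
$$\hat W(t_i)=W(t_i)-\mu\zeta\in\big[(1-\epsilon)W(t_i),\,W(t_i)\big].$$

Over all blocks, mass at most $1$ reaches the destinations and mass at most $1$ reaches the fallback. Halve all masses, and select a leaf by a tree whose failure leads to the fallback. There are $O(S)$ leaves, each of mass at least $\eta Q^{-8}/8$. The tree therefore has $O(S+\log(1/\eta))$ states.

A switch depends only on its ordered pair of destinations, so it can be shared by all vectors. There are at most $2SQ$ pairs within blocks, and at most $N\lceil2S/Q\rceil$ pairs involving a fallback are used. The switches thus need $O(S^2+NS)$ states. ∎

**Proof of Lemma 6.** Assign integer heights that increase strictly along edges, with the source at height $0$ and all designated sinks at a common height $J$. Multiply each label by $\kappa$ raised to the height gained along its edge. Choose $\kappa>0$ so small that, at every vertex and for every $x$, the outgoing coefficients of $p_x$ sum to at most $1$.

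On symbol $x$, the machine follows each outgoing edge with probability equal to its coefficient of $p_x$, and otherwise returns to the source. The sinks are absorbing. Each attempt reaches sink $y$ with probability $\kappa^J\Pr_p(Y=y)$, so the first successful attempt has the required law. ∎

**Proof of Lemma 7.** For each value $v$ of $f$, take a copy of the second network with all edges reversed. Its former source becomes sink $v$. Join sink $y$ of the first network to the former sink $y'$ of this copy by an edge labeled $\Pr(f(y,y')=v)$. Reversal preserves path weights, so the total weight at sink $v$ is
$$\sum_{y,y'}\Pr_p(Y=y)\,\Pr\big(f(y,y')=v\big)\,\Pr_p(Y'=y').\qquad∎$$

**Proof of Lemma 8.** Process the levels in the order $j=n,n-1,\ldots,0$, and at each level run the $r$ residue networks one after another. By the union bound, all of them succeed with the stated probability.

On this event, consider one coordinate, and let $z_j$ be the integer underlying its network at level $j$. We maintain $z_n\bmod8\cdot2^{n-j}$ after level $j$. For $j=n$ this is the sampled residue. For $j<n$ we know $z_n\bmod4\cdot2^{n-j}$ and $z_j\bmod8$, and
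$$|z_n-2^{n-j}z_j|\le1+2^{n-j}<2\cdot2^{n-j}.$$
The difference is known modulo $4\cdot2^{n-j}$, so it is known exactly. Together with $z_j\bmod8$, it determines $z_n\bmod8\cdot2^{n-j}$. If the residues are inconsistent, we update arbitrarily.

At the end, $z_n\in[-1,2^n+1]$ is determined, and we output $2^{-n}z_n$ clipped to $[0,1]$. During level $j$ there are at most $(8\cdot2^{n-j})^r$ stored vectors of residues. Each needs one copy of each of the $r$ networks, which gives the size bound. ∎

## References

- T. Berg, O. Ordentlich and O. Shayevitz (2020). Binary hypothesis testing with deterministic finite-memory decision rules. *ISIT*. arXiv:2005.07445.
- T. Berg, O. Ordentlich and O. Shayevitz (2021). Deterministic finite-memory bias estimation. *COLT*. arXiv:2206.09390.
- T. Berg, O. Ordentlich and O. Shayevitz (2022). On the memory complexity of uniformity testing. *COLT*. arXiv:2206.09395.
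- T. Berg, O. Ordentlich and O. Shayevitz (2024a). Statistical inference with limited memory: a survey. arXiv:2312.15225.
- T. Berg, O. Ordentlich and O. Shayevitz (2024b). Memory complexity of estimating entropy and mutual information. arXiv:2406.06312.
- S. Chaiken (1982). A combinatorial proof of the all minors matrix tree theorem. *SIAM J. Algebraic Discrete Methods* 3.
- B. Chandrasekaran (1970). Finite-memory hypothesis testing—a critique. *IEEE Trans. Inform. Theory* 16.
- P. Diaconis and J. A. Fill (1990). Strong stationary times via a new form of duality. *Ann. Probab.* 18.
- M. E. Hellman (1972). The effects of randomization on finite-memory decision schemes. *IEEE Trans. Inform. Theory* 18.
- M. E. Hellman and T. M. Cover (1970). Learning with finite memory. *Ann. Math. Statist.* 41.
- M. E. Hellman and T. M. Cover (1971). On memory saved by randomization. *Ann. Math. Statist.* 42.
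- S. Jukna (2012). *Boolean Function Complexity*. Springer.
- A. Yu. Kitaev (1995). Quantum measurements and the Abelian stabilizer problem. arXiv:quant-ph/9511026.
- D. E. Knuth and A. C. Yao (1976). The complexity of nonuniform random number generation. In *Algorithms and Complexity*. Academic Press.
- F. T. Leighton and R. L. Rivest (1986). Estimating a probability using finite memory. *IEEE Trans. Inform. Theory* 32.
- M. A. Managoli and V. M. Prabhakaran (2026). Memory constrained adversarial hypothesis testing. arXiv:2605.12063.
- G. Morina, K. Łatuszyński, P. Nayar and A. Wendland (2019). From the Bernoulli factory to a dice enterprise via perfect sampling of Markov chains. arXiv:1912.09229.
- E. Mossel and Y. Peres (2005). New coins from old: computing with unknown bias. *Combinatorica* 25.
- Ş. Nacu and Y. Peres (2005). Fast simulation of new coins from old. *Ann. Appl. Probab.* 15.
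- J. von Neumann (1951). Various techniques used in connection with random digits. *NBS Applied Mathematics Series* 12.
- J. Pitman and W. Tang (2018). Tree formulas, mean first passage times and Kemeny's constant of a Markov chain. *Bernoulli* 24.
- F. J. Samaniego (1973). Estimating a binomial parameter with finite memory. *IEEE Trans. Inform. Theory* 19.
- C. E. Shannon (1949). The synthesis of two-terminal switching circuits. *Bell System Tech. J.* 28.
- A. J. Walker (1977). An efficient method for generating discrete random variables with general distributions. *ACM Trans. Math. Software* 3.

## Appendix A. Proof of the bound $T=O(S^2\log(S/a))$

All implied constants in this appendix are absolute. We apply Lemma 3 to a family large enough that the negative terms in (3) can be dropped.

Keep $\epsilon=1/(20S^2)$ and the matrices of Lemma 2. Put $M=1/(a\epsilon)$ and $\bar K=\frac1k\sum_xK_x$. Let $\mathcal K_u$ consist of the distributions proportional to $(\sigma_v\bar K(u,v))_v$, with all $\sigma_v\in[1,M]$. These sets are compact and convex, and Lemma 3 applies with $\rho=M^2$. For $p\in\Delta_{k,a}$ we have $ka\bar K\le K_p\le k\bar K$, so $K_p\in\mathcal K$. Define $*$, $w_p$, $\Gamma$ and $\eta$ as in Section 2. Now $\log(1/\eta)=O(S\log(S/a))$.

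Write $w_K=w_K^+-w_K^-$, separating the terms of (3) according to the sign of $A_t(v)-A_t(u)$. At the start state put $w^-_K=0$. For a given pair $(u,t)$, choose $\sigma_v=M$ on the negative terms and $\sigma_v=1$ elsewhere. Lemma 3(i) gives $w^+_{\bar K}\ge Mw^-_{\bar K}$. Hence
$$w_p^-\le k\,w^-_{\bar K}\le\frac kM\,w^+_{\bar K}\le\epsilon\,w_p^+,\qquad\text{so}\qquad(1-\epsilon)w_p^+\le w_p\le w_p^+.$$

We can write $w_p^+=\sum_xp_xW_x$ with $W_x\ge0$. For a pair $(u,t)$, let $W^*=\max_xW_x(u,t)$. Then $aW^*\le w_p^+(u,t)\le W^*$, and in particular $W^*\le2/a$.

Let $\kappa$ be the power of two in $(a/(16S),a/(8S)]$. For each $u$ build a tree. It has a leaf $(t,j)$ of mass $\kappa2^j$ whenever $W^*\ge\eta$ and $j$ is an integer with
$$\epsilon aW^*/2\le2^j\le W^*.$$
These masses sum to at most $\kappa\cdot2S\cdot4/a\le1$. At leaf $(t,j)$ the machine reads a sample $x$, and moves to $t$ if the binary digit of $W_x(u,t)$ of weight $2^j$ equals $1$. In all other cases it returns to $u$.

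The omitted digits sum to at most $\epsilon aW^*$. One round therefore moves to $t$ with probability $\kappa w'_p(u,t)$, where
$$(1-\epsilon)w_p^+-\eta\le w'_p\le w_p^+.$$
The weights $\hat w_p=(1-\epsilon)w'_p$ satisfy (4), so (5) holds. Each tree has $O(S\log(S/a))$ leaves and depth $O(S\log(S/a))$. There are at most $S+1$ trees, and Lemma 1 completes the proof. ∎

## Appendix B. Bias estimation for all $\theta\in[0,1]$

The $S$-state machine of Samaniego (1973) estimates the bias $\theta$ with quadratic risk $\theta(1-\theta)/(S-1)$. Theorem 3 with $a=1/4$ turns it into a deterministic machine with $O(S)$ states and risk $O(1/S)$ on $[1/4,3/4]$.

For general $\theta$, feed this machine one input every two steps. According to a fair bit, the input is either a true sample or a second fair bit. Its bias is $1/4+\theta/2\in[1/4,3/4]$. Map the output $y$ to $2y-1/2$, clipped to $[0,1]$. This multiplies the risk by at most $4$, and Lemma 1 removes the fair bits for every $\theta\in(0,1)$.

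Finally, add three initial states that remember the first outcome and output it until the other outcome appears. They give zero risk for $\theta\in\{0,1\}$ and are transient otherwise. Thus the deterministic minimax risk on $[0,1]$ is $O(1/S)$, which is the theorem of Berg, Ordentlich and Shayevitz (2021). ∎
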